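\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1:}\ }
\newcommand{\done}{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
\Large\bf
Twistor lines as coordinate lines in the moduli space\\
of a compact hyperk\"ahler manifold.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.}
We give a short proof of Verbitsky's theorem (\cite{V}, Theorem 3.1)
that each connected component of the moduli space of holomorphically
symplectic manifolds is connected by chains of twistor lines.
Every point has a neighbourhood which is a polydisc whose coordinate
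discs lie on twistor lines, so it is enough to change one coordinate
at a time. The proof uses the Calabi--Yau theorem, the local Torelli
theorem and Kodaira--Spencer stability. It needs neither a description
of the K\"ahler cone nor the Beauville--Bogomolov form. The same
coordinates show that nearby points are joined by three twistor lines
which meet at generic points.
\end{quote}

\section{The period map.}

We work in the setting of \cite{V}. Thus $M$ is a compact complex
manifold of K\"ahler type which carries a holomorphic symplectic form
and satisfies\footnote{The literature often asks that $M$ be simply
connected. The results quoted below do not need this, and in any case
it follows from our assumptions (\cite{S}).}
\[ \dim H^{2,0}(M)=1, \qquad H^1(M)=0. \]
Let $\Comp$ be a connected component of the marked moduli space of such
complex structures.\footnote{It makes no difference below whether one
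marks $H^2$, the whole cohomology, or the underlying manifold up to
isotopy.} It is a manifold, in general not Hausdorff, glued from the
bases of Kuranishi families. The marking identifies the second real
cohomology of all its members with one space $V=H^2(M,\R)$.

For a real vector space $W$, let $\Gr(W)$ be the Grassmannian of
\emph{all} oriented 2-planes in $W$. If $I\in\Comp$ has holomorphic
symplectic form $\Omega$, its {\bf period} is the oriented plane
\[ P(I)=\langle \Re[\Omega],\Im[\Omega]\rangle\in\Gr(V). \]
The Hodge decomposition reads $V=P(I)\oplus H^{1,1}_I$, where
$H^{1,1}_I$ is the space of real $(1,1)$-classes. The K\"ahler classes
of $I$ form a non-empty open convex cone in $H^{1,1}_I$.

We shall use three classical theorems.

\head{Theorem 1.1} (local Torelli; \cite{Bo}, \cite{B}, Th\'eor\`eme 5)
The map $P:\Comp\to\Gr(V)$ is a local homeomorphism.

\medskip

The target is usually described as an open part of a quadric, which is
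the same thing as an open part of $\Gr(V)$ (\cite{H2}, Proposition 3.1).
The quadric is not needed for our formulation. Indeed, the Kuranishi
space is smooth, evaluation at $[\Omega]$ identifies
$T_{P(I)}\Gr(V)=\operatorname{Hom}(P(I),H^{1,1}_I)$ with
$H^{1,1}_I\otimes\C$, and $dP$ becomes the isomorphism
$H^1(TM)\to H^1(\Omega^1_M)$ given by contraction with $\Omega$.

\head{Theorem 1.2} (stability; \cite{KS}, Theorem 15)
In a smooth family of compact complex manifolds, any K\"ahler metric on
one fibre extends to a smooth family of K\"ahler metrics on the nearby
fibres.

\medskip

In particular, a K\"ahler class of $I\in\Comp$ extends to a continuous
$V$-valued function near $I$ whose value at each point $L$ is a K\"ahler
class of $L$.

A {\bf hyperk\"ahler structure} $\cH=(I,J,K,g)$ consists of complex
structures with $IJ=-JI=K$ and a metric $g$ which is K\"ahler for all
three. We write $\omega_I,\omega_J,\omega_K$ for the K\"ahler forms.
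The form $\omega_J+i\omega_K$ is holomorphic symplectic for $I$.

\head{Theorem 1.3} (Calabi--Yau; \cite{Y}, \cite{B})
For every $I\in\Comp$ and every K\"ahler class $\omega$ of $I$, there is
a hyperk\"ahler structure $(I,J,K,g)$ with $[\omega_I]=\omega$.
The metric $g$ is unique.

\section{The twistor lines.}

A hyperk\"ahler structure $\cH$ induces a family of complex structures
$u_1I+u_2J+u_3K$, parametrized by the unit vectors $u\in S^2\subset\R^3$.
This gives a continuous map $\tau:S^2\to\Comp$, whose image $R$ is called
a {\bf twistor line}. We call
\[ W=\langle[\omega_I],[\omega_J],[\omega_K]\rangle
    =P(I)\oplus\R[\omega_I] \]
{\bf the 3-space of $R$}. The next claim is standard.

\head{Claim 2.1}
The period map restricts to a homeomorphism $R\to\Gr(W)$.

\head{Proof}
Identify $W$ with $\R^3$ by means of the basis
$[\omega_I],[\omega_J],[\omega_K]$. Complete $u\in S^2$ to a positively
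oriented orthonormal frame $(u,u',u'')$. The three corresponding complex
structures again form a hyperk\"ahler structure with $g$, so
$P(\tau(u))=\langle u',u''\rangle$. Thus $P\circ\tau$ is the
homeomorphism $S^2\to\Gr(W)$, $u\mapsto u^\perp$, and
$\tau\circ(P\circ\tau)^{-1}$ is a continuous inverse of $P|_R$.\done

\head{Theorem 2.1} (\cite{V}, Theorem 3.1)
For any $I,I'\in\Comp$ there are twistor lines
$R_1,\dots,R_n\subset\Comp$ such that $I\in R_1$, $I'\in R_n$, and
$R_k\cap R_{k+1}\neq\emptyset$ for $1\leq k<n$.

\head{Proof}
Call two points equivalent if they are joined by such a chain. This is an
equivalence relation, since every point lies on a twistor line by
Theorem 1.3. As $\Comp$ is connected, it suffices to show that each
$I\in\Comp$ is equivalent to all points near it.

Write $P(I)=\langle a,b\rangle$, $E=H^{1,1}_I$ and $m=\dim E$. The planes
\[ \Pi_z=\langle a+x,\ b+y\rangle,
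   \qquad z=x+iy\in E\otimes\C, \]
form a standard affine chart of $\Gr(V)$.\footnote{We use it only as a
topological chart. The notation $x+iy$ is a convenience, and we do not
claim that the chart is holomorphic.}
By Theorem 1.1, it gives a chart $z\mapsto I_z$ of $\Comp$, defined for
small $z$, with $I_0=I$ and $P(I_z)=\Pi_z$. The proof rests on the
inclusion
\begin{equation}\label{key}
   \Pi_{z+t\omega}\subset\Pi_z+\R\omega
   \qquad\text{for all } \omega\in E,\ t\in\C,
\end{equation}
which holds because the two spanning vectors change by $(\Re t)\omega$
and $(\Im t)\omega$. To see that the right hand side can be the 3-space
of a twistor line, we use the following form of stability.

\head{Lemma 2.1}
Let $\omega$ be a K\"ahler class of $I$. For all sufficiently small $z$,
the set $\omega+\Pi_z$ contains a K\"ahler class of $I_z$.

\head{Proof}
Write $\omega=\kappa_1+\dots+\kappa_m$, where the $\kappa_k$ are K\"ahler
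classes forming a basis of $E$. (Take any basis $e_k$ with sum $\omega$,
and put $\kappa_k=\frac{1-\delta}{m}\,\omega+\delta e_k$ with
$\delta>0$ small.) By Theorem 1.2, each $\kappa_k$ extends continuously
to K\"ahler classes $\kappa_k(z)$ of $I_z$. For small $z$, the vectors
$a+x$, $b+y$, $\kappa_1(z),\dots,\kappa_m(z)$ are a basis of $V$.
Expanding $\omega$ in this basis gives
\[ \omega\equiv\sum_k c_k(z)\,\kappa_k(z) \pmod{\Pi_z}, \]
with $c_k$ continuous and $c_k(0)=1$. For small $z$ all $c_k(z)$ are
positive, and then the sum is a K\"ahler class of $I_z$.\done

Now fix a basis $\omega_1,\dots,\omega_m$ of $E$ consisting of K\"ahler
classes. Take a polydisc
\[ \Delta=\{\,t_1\omega_1+\dots+t_m\omega_m \;:\;
              t_j\in\C,\ |t_j|<\varepsilon\,\} \]
so small that, for all $z\in\Delta$, the point $I_z$ is defined and
Lemma 2.1 applies to each $\omega_j$. The set $U=\{I_z: z\in\Delta\}$ is
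open in $\Comp$, and $P$ is injective on it.

Fix $z\in\Delta$ and $j$. By Lemma 2.1 and Theorem 1.3, there is a
twistor line $R$ through $I_z$ with 3-space $\Pi_z+\R\omega_j$. By
\eqref{key} and Claim 2.1, the plane $\Pi_{z+t\omega_j}$ is the period of
a point $L_t\in R$ which depends continuously on $t\in\C$, and
$L_0=I_z$. For small $t$, the points $L_t$ and $I_{z+t\omega_j}$ both lie
in $U$ and have the same period, so they are equal. Hence
\begin{equation}\label{germ}
   I_{z+t\omega_j}\in R \qquad\text{for all small } t\in\C.
\end{equation}

So the equivalence class of $I_z$ is locally constant, hence constant, on
each disc in $\Delta$ obtained by fixing all coordinates but one.
Changing the $m$ coordinates one after another, we find that every point
of $U$ is equivalent to $I$. This proves Theorem 2.1.\done

\section{A comparison of proofs.}

Chains of twistor lines were first used by Siu and by Looijenga, for K3
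surfaces; see the introduction of \cite{L} for the history. The reduction
to openness of equivalence classes is common to \cite{V}, \cite{H2} and
the present proof. Lemma 2.1 is a form of the familiar fact that being a
K\"ahler class is an open condition in families. The proofs differ in how
they obtain openness of the equivalence classes.

The argument of \cite{V} takes place in the moduli space of hyperk\"ahler
structures. It uses the Beauville--Bogomolov form to define a second
period map, with values in orthonormal triples, and needs this map to be
\'etale. It then deduces the surjectivity of a differential from a lemma,
proved in a companion paper, on the union of the K\"ahler cones along a
twistor line. None of these steps occurs above. Since \cite{V}, Section 4
derives the invariance of the form from twistor connectivity, it is also
convenient to have a proof which does not mention the form.

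The other known route starts in the period domain, where each positive
3-space $W$ defines a conic $\Gr(W)$. Nearby periods are joined by three
conics (\cite{A}; \cite{H2}, Proposition 3.7), and by four if the path
has to stay in a given ball (\cite{H2}, Proposition 3.10). The latter
argument is the closest to ours. We owe to it the device of keeping one
vector of the 3-space fixed while the plane moves; compare also
\cite{L}, Lemma 3.6. These arguments are short, but they concern periods
only. To lift a conic to a twistor line through a given point of $\Comp$,
one must find a K\"ahler class in $W$. For this one makes the chain
generic and applies Huybrechts' theorem that the K\"ahler cone equals the
positive cone when the N\'eron--Severi group vanishes (\cite{H1}). That
theorem rests on the Demailly--P\u aun criterion \cite{DP}. The finer
study of twistor paths in \cite{MMV} uses the global Torelli theorem as
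well.

Our contribution is to take K\"ahler classes of a single manifold as the
coordinate directions of the chart $\Pi_z$. Each 3-space which occurs is
then a small perturbation of one of $m$ spaces already known to contain
a K\"ahler class. Thus one never has to decide which positive classes are
K\"ahler, and no genericity is required.

\section{Implications.}

Nothing in this section is needed for Theorem 2.1. We show that the same
chart gives the refinement with generic vertices, which is used in
deforming vector bundles, together with a sharp local bound on the number
of lines. We keep the notation of Section 2.

\bigskip

{\bf 4.1 Discs on twistor lines.}
Let $C\subset E$ be the open cone of linear combinations of
$\omega_1,\dots,\omega_m$ with positive coefficients.

\head{Claim 4.1}
Let $z\in\Delta$, and let $\omega\neq0$ lie in the closure of $C$. Then
the points $I_w$ with $w\in D=(z+\C\omega)\cap\Delta$ all lie on one
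twistor line.

\head{Proof}
First, at most one twistor line with a given 3-space $W$ passes through a
given point $L$. Indeed, its K\"ahler class at $L$ spans the line
$W\cap H^{1,1}_L$, so it is determined up to a positive factor. By
Theorem 1.3, so is the metric. As $\dim H^{2,0}=1$, the metric and $L$
determine the other two complex structures of the triple up to a
rotation. Hence they determine the twistor line.

Since K\"ahler cones are convex, $\omega+\Pi_w$ contains a K\"ahler class
of $I_w$ for every $w\in\Delta$. By \eqref{key}, the space
$W=\Pi_w+\R\omega$ is the same for all $w\in D$. For $w\in D$, let $R_w$
be the twistor line through $I_w$ with 3-space $W$. The proof of
\eqref{germ} shows that $I_{w'}\in R_w$ for all $w'\in D$ near $w$, and
then $R_{w'}=R_w$ by uniqueness. The set $D$ is convex, so $R_w$ does not
depend on $w$.\done

\medskip

{\bf 4.2 Generic twistor paths.}
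Call $L\in\Comp$ {\bf generic} if $H^{1,1}_L\cap H^2(M,\Q)=0$. From here
on we use the Beauville--Bogomolov form $q$ on $V$ (\cite{B},
Th\'eor\`eme 5). It has signature $(3,\dim V-3)$, it is positive definite
on the 3-space of any twistor line, and $H^{1,1}_L=P(L)^\perp$ for
all $L$.

A non-zero rational class $\alpha$ has type $(1,1)$ on $I_z$ exactly when
\[ q(\alpha,\ a+ib+z)=0. \]
This affine function of $z$ is not identically zero, because $a$, $b$ and
$E$ span $V$. So $I_z$ is generic for $z$ outside a countable union of
complex affine hyperplanes. In particular, generic points are dense
in $\Comp$.

\head{Theorem 4.1}
Every $I\in\Comp$ has an open neighbourhood in which any two points are
joined by three twistor lines $R_1,R_2,R_3$ such that $R_1\cap R_2$ and
$R_2\cap R_3$ contain generic points.

\head{Proof}
This is a variant of the three-conic argument recalled in Section 3.
Given $z=x+iy$, $z'=x'+iy'$ and $\kappa\in E$, put
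\[ z_1=(x'+\kappa)+iy, \qquad z_2=x'+i(y+\kappa). \]
Then
\[ z_1-z=\kappa+x'-x,\qquad z_2-z_1=(i-1)\kappa,\qquad
   z'-z_2=-i(\kappa+y-y'). \]
Fix $\kappa_0\in C\cap\Delta$. For all $z,z'$ in a small neighbourhood of
$0$ in $\Delta$, the conditions
\[ z_1,z_2\in\Delta, \qquad
   \kappa,\ \ \kappa+x'-x,\ \ \kappa+y-y'\in C \]
hold at $\kappa=\kappa_0$, and hence on a non-empty open set of
$\kappa\in E$. For such $\kappa$, Claim 4.1 puts each two consecutive
points of $I_z,I_{z_1},I_{z_2},I_{z'}$ on a twistor line.

As $\kappa$ varies, $z_1$ and $z_2$ run through translates of $E$ and
$iE$. Neither translate lies in a complex affine hyperplane. So $I_{z_1}$
and $I_{z_2}$ are generic once $\kappa$ avoids countably many proper
affine subspaces of $E$, and these cannot cover an open set.\done

We recover the known generic form of Theorem 2.1 (cf.\ \cite{H2},
\cite{MMV}).

\head{Corollary 4.1}
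The chain in Theorem 2.1 can be chosen so that each $R_k\cap R_{k+1}$
contains a generic point.

\head{Proof}
Since $\Comp$ is connected, $I$ and $I'$ are linked by a finite sequence
of neighbourhoods as in Theorem 4.1, each meeting the next. Choose a
generic point in each of these intersections, and apply Theorem 4.1 in
each neighbourhood.\done

\head{Remark}
If $\dim V\geq5$, two lines are not enough in Theorem 4.1. Take
arbitrarily small $x,y\in E$ spanning a negative definite plane, and let
$z=x+iy$. Then $\Pi_0+\Pi_z=\langle a,b,x,y\rangle$ has signature
$(2,2)$. Suppose that two intersecting twistor lines, with 3-spaces $W_1$
and $W_2$, join $I$ to $I_z$. The space $W_1+W_2$ has dimension at most
$4$ and contains $\Pi_0+\Pi_z$, so the two are equal. This is impossible,
because $W_1$ is positive definite of dimension $3$.

\end{document}
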